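\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\F{\mathcal F}\def\E{\mathcal E}
\def\Leb{\operatorname{Leb}}\def\vol{\operatorname{vol}}\def\dist{\operatorname{dist}}

\begin{document}
\title{Optimal rates of convergence to equilibrium for linear kinetic equations via general return times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Markov processes made of free flights and random collisions, with polynomially rare long flights, we find the leading term of the distance to equilibrium, with a power saving in the error. The proof induces with a general return time in place of the next collision time. We deduce a necessary and sufficient condition for polynomial decay of the degenerate linear Boltzmann equation on any closed manifold, and the optimal rate on the torus. We also obtain exact asymptotics for the Boltzmann--Grad limit of the periodic Lorentz gas in every dimension, and for a collisionless gas in a vessel of arbitrary shape.
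\end{abstract}

\section{Introduction}

For linear kinetic equations on a bounded space, convergence to equilibrium is typically exponential when every particle collides at a uniform rate. It is slower when some particles can avoid collisions for a long time. Let $S(t)$ be the equilibrium probability of having no collision in $[0,t]$. One expects the distance to equilibrium to be of order $S(t)$ and to be carried by the particles that have not yet collided. The problem of finding the true rate has been studied for three equations.

The first is the \emph{degenerate linear Boltzmann equation}, whose collision rate $\sigma(x)$ vanishes on part of the space. Exponential decay is equivalent to a geometric control condition \cite{BS2,HL}, and quantitative rates under that condition are given in \cite{EM}. Without it, Bernard and Salvarani \cite{BS1} found bounded data on the torus whose $L^2$ distance to equilibrium is at least $ct^{-1/2}$. Simulations \cite{DS} suggest that this is the true rate. We know of no matching upper bound.

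The second is the \emph{kinetic equation of the periodic Lorentz gas}, obtained in the Boltzmann--Grad limit in \cite{CG,MS1}. In dimension two, Caglioti and Golse \cite{CG} proved weak convergence to equilibrium and showed that it is at best polynomial. Pieroni \cite{Pi} obtained strong convergence, with rate estimates in special cases. To our knowledge the asymptotics is not known in any dimension.

The third is \emph{free molecular flow} in a vessel in $\R^d$ with diffusely reflecting walls. The rate $t^{-d}$ was observed numerically in \cite{TAG}. After a first algebraic bound in \cite{AG}, it was proved for balls in \cite{KLT}. For general domains it is known up to logarithmic factors \cite{Be,BF}.

The general tools for such problems are coupling and subgeometric Harris theorems \cite{DFG}. They work with moments of return times, so they lose at the critical exponent and do not give a leading term. In ergodic theory, leading terms are obtained by renewal methods \cite{Sa,Go}, provided that the first return to some set has a good structure. Bruin and Terhesiu \cite{BT} showed how to proceed when it does not. They pass to a later, \emph{general} return time $\varphi$ with the required structure, and split each orbit into a beginning, a renewal part and an end. The new terms are controlled through the \emph{reinduce time}, the number of first returns that make up $\varphi$.

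In this work we carry that idea over to kinetic equations. Collisions play the role of first returns. The process does not renew at a collision, since it remembers at least its position. It does renew at a general return time built by the splitting method of \cite{AN,Nu}. The main difficulty is to compare $\varphi$ with a single flight without losing a logarithm, a loss that often occurs for dynamical systems \cite{BMT}. We avoid it by counting flights backwards from the final time (Lemmas~\ref{lem-tail} and~\ref{lem-one}).

Our abstract result is Theorem~\ref{thm-main}. For initial data dominated by the equilibrium, it has the following consequences.
\begin{itemize}
\item For the degenerate linear Boltzmann equation on a closed manifold, the $L^1$ distance to equilibrium is $O(t^{-\alpha})$ if and only if $S(t)=O(t^{-\alpha})$ (Theorem~\ref{thm-mfd}). On the torus the $L^p$ distance is always $O(t^{-1/p})$, so the lower bound of \cite{BS1} is optimal (Theorem~\ref{thm-torus}).
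\item For the Lorentz gas in any dimension $d\ge2$, the particle density satisfies
\[
f(t,x,v)=1+A_dt^{-1}\big(f_0(x-tv,v)-1\big)+o(t^{-1})\quad\text{in }L^1,
\]
with an explicit constant $A_d$ (Theorem~\ref{thm-lorentz}).
\item For free molecular flow in any bounded $C^2$ domain the rate is $t^{-d}$, and we identify the leading term up to $O(t^{-d-1})$ (Theorem~\ref{thm-knudsen}).
\end{itemize}
Dominance of the collision-free term was conjectured for the deterministic Lorentz gas by Dettmann \cite{De}. We do not treat that model, and we do not claim that our error terms are optimal.

\medskip\noindent
{\bf Notation:} We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$ for a constant $C$ depending only on the model. The letter $c$ denotes positive constants of the same kind, which may change from line to line. For a signed measure, $\|\cdot\|$ is the total variation norm.

\section{The collision chain and main assumptions}\label{sec-frame}

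Let $(Y,\nu)$ be a standard probability space and $K$ a Markov kernel on $Y$ with $\nu K=\nu$. A point $y\in Y$ describes a whole free flight, of duration $\tau(y)>0$. We assume that $\bar\tau=\int\tau\,d\nu<\infty$ and put
\[
X=\{(y,u):0\le u<\tau(y)\},\qquad \mu=\bar\tau^{-1}\,\nu\times\Leb .
\]
Let $Y_0,Y_1,\dots$ be a Markov chain with kernel $K$. Given a starting time $t_0\le0$, define the \emph{collision times} by $t_{j+1}=t_j+\tau(Y_j)$, and set $Z_t=(Y_j,t-t_j)$ for $t_j\le t<t_{j+1}$. We write $\PP_\mu$ for the law under which $(Y_0,-t_0)$ has distribution $\mu$. For measurable $G\ge0$,
\begin{equation}\label{eq-palm}
\EE_\mu\sum_{j\ge0}G(t_j,Y_j)=\frac1{\bar\tau}\int_Y\int_{-\tau(y)}^\infty G(s,y)\,ds\,d\nu(y),
\end{equation}
and $Z_t$ has law $\mu$ for all $t\ge0$. These standard facts are proved in the appendix.

For $g\in L^1(\mu)$, let $L_tg$ be the density of the measure $\EE_\mu[g(Z_0);Z_t\in\cdot\,]$ with respect to $\mu$. The operators $L_t$ form a semigroup, fix constants, and are contractions on $L^1(\mu)$ and $L^\infty(\mu)$. The collision-free part of $L_tg$, its mass, and the survival probability are
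\[
C_tg(y,u)=1_{\{u\ge t\}}\,g(y,u-t),\qquad m_g(t)=\int C_tg\,d\mu,\qquad S(t)=\PP_\mu(t_1>t).
\]
We make three assumptions.
\begin{itemize}
\item[\bf(H0)] $S(t)\ll t^{-\alpha}$ for some $\alpha>0$. We put $\beta=\alpha+1$.
\item[\bf(H1)] There are an integer $q\ge2$, a constant $c>0$, a probability measure $\kappa$ on $Y$ and an interval $I\subset[0,\infty)$ of positive length with the following property. For $\nu$-a.e.\ $y$, given $Y_0=y$, the law of
\[
\big(Y_q,\ \tau(Y_1)+\dots+\tau(Y_{q-1})\big)
\]
dominates $c\,\kappa\times\Leb|_I$.
\item[\bf(H2)] For some $\gamma\in[0,\beta]$, we have $K(y,\{\tau>t\})\ll t^{-\gamma}$ uniformly in $t>0$ and $\nu$-a.e.\ $y$.
\end{itemize}
Condition (H2) is vacuous for $\gamma=0$. Since $S(t)=\bar\tau^{-1}\int_t^\infty\nu(\tau>s)\,ds$, condition (H0) gives
\begin{equation}\label{eq-tau}
\nu(\tau>t)\ll t^{-\beta},\qquad \int_{\{\tau>t\}}\tau\,d\nu\ll t^{-\alpha},\qquad S(t)-S(t+s)\ll s\,t^{-\beta}
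\end{equation}
for all $s,t>0$.

\section{The general return time $\varphi$}\label{sec-return}

After a change of the time unit we may assume that $I=[s_0,s_1]$ with $s_1=s_0+3$. We divide the chain into \emph{trials}. Trial $l\ge0$ consists of the flights $Y_{lq+1},\dots,Y_{(l+1)q}$. It \emph{starts} at time $t_{lq+1}$ and is \emph{finished by} index $j$ if $(l+1)q\le j$.

Put $k_l=\lceil t_{lq+1}+s_0\rceil+2$, so that $(k_l-2,k_l]\subset t_{lq+1}+I$. By (H1) there is $\eta\in(0,1)$ such that, given the chain up to index $lq$, the law of $(Y_{(l+1)q},t_{(l+1)q})$ dominates
\begin{equation}\label{eq-minor}
\eta\ \kappa\times\mathrm{Uniform}(k_l-2,k_l].
\end{equation}
Take the density of \eqref{eq-minor} with respect to that law and evaluate it at the observed pair. Using independent extra randomness, declare trial $l$ a \emph{success} with this probability.

Let $\F_j$ be generated by $t_0,Y_0,\dots,Y_j$ and the outcomes of the trials finished by $j$. The chain is Markov with respect to $(\F_j)$. Given $\F_{lq}$, trial $l$ succeeds with probability $\eta$, and on success the pair has the law \eqref{eq-minor}, normalized.

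The \emph{reinduce time} $\rho$ is the number of trials up to and including the first success. It is finite almost surely. The \emph{general return time} is
\[
\varphi=\lceil t_{\rho q}\rceil .
\]
Let $\PP_*$ be the law of the process for which $Y_0$ has distribution $\kappa$ and $-t_0$ is independent and uniform on $[0,1)$. Since $\nu=\nu K^q\ge\eta\kappa$, every $Y_j$ has an absolutely continuous law under $\PP_\mu$ and $\PP_*$. Hence the exceptional sets in (H1) and (H2) play no role. Under both laws $\varphi\ge1$, and the construction gives the following.
\begin{itemize}
\item[\bf(P1)] Given $Z_0$ and $\varphi=k$, the sequence $(Y_{\rho q+j},t_{\rho q+j}-k)_{j\ge0}$ has law $\PP_*$. Here, under $\PP_*$, we condition on $\varphi=k$ only.
\item[\bf(P2)] If $t_1>n$, then $\varphi>n$. If $\varphi>n$, then every trial that starts no later than $n-s_1$ fails.
\item[\bf(P3)] The law $p_k=\PP_*(\varphi=k)$ charges two consecutive integers.
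\end{itemize}
For (P3), note that a success in trial $0$ gives $\varphi=k_0-1$ and $\varphi=k_0$ with equal probability.

\section{Results under the assumptions of Section~\ref{sec-frame}}

\begin{thm}\label{thm-main}
Assume (H0), (H1) and (H2). For all $g\in L^\infty(\mu)$ with $\int g\,d\mu=0$ and all $t\ge2$,
\[
\big\|L_tg-C_tg+m_g(t)\big\|_{L^1(\mu)}\ll\|g\|_\infty\,d_t,
\]
where
\[
d_t=t^{-\alpha-\gamma/\beta}+
\begin{cases}
t^{-\alpha-1}&\text{if }\alpha>1,\\
t^{-2}\log t&\text{if }\alpha=1,\\
t^{-2\alpha}&\text{if }\alpha<1.
\end{cases}
\]
\end{thm}

\begin{cor}\label{cor-main}
In the same setting, $\|L_tg\|_{L^p(\mu)}\ll\|g\|_\infty t^{-\alpha/p}$ for $1\le p<\infty$, and
\[
\|L_tg\|_{L^1(\mu)}=\|C_tg\|_{L^1(\mu)}+|m_g(t)|+O(\|g\|_\infty d_t).
\]
\end{cor}

\begin{proof}
The function $C_tg$ is bounded by $\|g\|_\infty$ and supported on a set of measure $S(t)$. Since $S(t)^2\ll d_t\ll t^{-\alpha}$, this gives the second statement and the first one for $p=1$. For $p>1$ use $\|L_tg\|_\infty\le\|g\|_\infty$.
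\end{proof}

\begin{remark}\label{rmk-proj}
In the applications the physical state of the particle is $\pi(Z_t)$ for a map $\pi$ on $X$, and the solution of the kinetic equation is the density of $\pi(Z_t)$. Pushing forward by $\pi$ does not increase the total variation norm. So Theorem~\ref{thm-main} passes to the physical phase space, with equilibrium $\pi_*\mu$.
\end{remark}

\section{The renewal equation}

Define the renewal sequence by $u_0=1$ and $u_n=\sum_{k=1}^np_ku_{n-k}$. Put $u_{-1}=0$ and $\delta_n=u_n-u_{n-1}$. The end of an orbit, its beginning, and the orbits with no general return are described respectively by
\begin{gather*}
A_n=\PP_*(Z_n\in\cdot\,,\varphi>n),\qquad b_n=\EE_\mu[g(Z_0);\varphi=n],\\
D_n=\EE_\mu[g(Z_0);Z_n\in\cdot\,,\varphi>n].
\end{gather*}
By (P1), the measures $G_n=\PP_*(Z_n\in\cdot\,)$ satisfy $G_n=A_n+\sum_{k=1}^np_kG_{n-k}$. Hence $G=u*A$, where $*$ is convolution of sequences. Using (P1) once more,
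\begin{equation}\label{eq-dec}
(L_ng)\,\mu=D_n+\sum_{n_1+n_2+n_3=n}A_{n_1}u_{n_2}b_{n_3}.
\end{equation}
This is the analogue of the decomposition used in \cite{BT}, which goes back to Gou\"ezel's thesis.

Suppose now that $\int g\,d\mu=0$, and let $M_n=\EE_\mu[g(Z_0);\varphi>n]$. Then $M_0=0$ and $b_n=M_{n-1}-M_n$ for $n\ge1$. Summation by parts gives $b*u=-M*\delta$. With $H=\delta*A$, equation \eqref{eq-dec} becomes
\begin{equation}\label{eq-dec0}
(L_ng)\,\mu=D_n-\sum_{j=0}^nM_{n-j}H_j .
\end{equation}

\section{Proof of the main result: known and new ingredients}

\subsection{A known ingredient}

The following is a form of Wiener's lemma. It goes back to Rogozin \cite{Ro}; see \cite{Go} for the operator version.

\begin{lemma}\label{lem-wiener}
Let $(p_k)_{k\ge1}$ be an aperiodic probability distribution with mean $\bar\varphi$ and $\sum_{k>n}p_k\ll n^{-\beta}$ for some $\beta>1$. Then $u_n\to1/\bar\varphi$ and $|u_n-u_{n-1}|\ll n^{-\beta}$.
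\end{lemma}

\subsection{New ingredients: comparing $\varphi$ with a single flight}\label{sub-new}

The proofs of the next two lemmas are given in Subsection~\ref{sub-proofs}. The first says that $\varphi$ obeys the same tail bound as $\tau$.

\begin{lemma}\label{lem-tail}
Assume (H0) and (H1). Then $\PP_*(\varphi>n)\ll n^{-\beta}$.
\end{lemma}

The second says that, when $\gamma>0$, orbits that collide but make no general return are negligible.

\begin{lemma}\label{lem-one}
Assume (H0), (H1) and (H2). Then $\PP_\mu(\varphi>n,\ t_1\le n)\ll n^{-\alpha-\gamma/\beta}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm-main}}

By (P3) and Lemma~\ref{lem-tail}, Lemma~\ref{lem-wiener} applies. Thus $|\delta_n|$ and $\|A_n\|$ are $O((n+1)^{-\beta})$, and $G_n\to\bar\varphi^{-1}\sum_jA_j$ in norm. Letting $n\to\infty$ in \eqref{eq-dec} with $g=1$ shows that this limit is $\mu$. Since $\beta>1$ and $\sum_n\delta_n=1/\bar\varphi$, we obtain
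\begin{equation}\label{eq-H}
\|H_j\|\ll(j+1)^{-\beta},\qquad \sum_{j\ge0}H_j=\mu .
\end{equation}

Let $\int g\,d\mu=0$ and $\|g\|_\infty\le1$, and write $m=m_g$. By (P2) and Lemma~\ref{lem-one},
\begin{equation}\label{eq-DC}
\|D_n-(C_ng)\mu\|+|M_n-m(n)|\ll n^{-\alpha-\gamma/\beta}.
\end{equation}
In particular $|M_n|\ll(n+1)^{-\alpha}$. For $j\le n/2$, \eqref{eq-tau} gives
\[
|m(n-j)-m(n)|\le S(n-j)-S(n)\ll jn^{-\beta}.
\]
By \eqref{eq-H}, the difference $\sum_{j=0}^nM_{n-j}H_j-m(n)\mu$ equals
\[
\sum_{j\le n/2}\big(M_{n-j}-m(n)\big)H_j+\sum_{n/2<j\le n}M_{n-j}H_j-m(n)\sum_{j>n/2}H_j .
\]
The norms of these three terms are, respectively,
\[
O\Big(n^{-\alpha-\gamma/\beta}+n^{-\beta}\sum_{j=1}^nj^{-\alpha}\Big),\qquad
O\Big(n^{-\beta}\sum_{j=1}^nj^{-\alpha}\Big),\qquad O(n^{-2\alpha}).
\]
Each is $O(d_n)$. Together with \eqref{eq-dec0} and \eqref{eq-DC}, this proves the theorem at integer times.

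For $t=n+s$ with $0\le s<1$, apply $L_s$ to the estimate at time $n$. Both $\|L_sC_ng-C_tg\|_1$ and $|m(t)-m(n)|$ are at most $S(n)-S(t)\ll n^{-\beta}$. The conclusion follows.\qed

\subsection{Proofs of the lemmas in Subsection~\ref{sub-new}}\label{sub-proofs}

We start with two observations. First, since $\sum_{i\ge0}\frac1{2(i+1)^2}<1$,
\begin{equation}\label{eq-back}
\sum_{j=0}^N\tau(Y_j)\ge T\quad\Longrightarrow\quad \tau(Y_{N-i})>\frac{T}{2(i+1)^2}\ \text{ for some }0\le i\le N .
\end{equation}
The index $i$ is counted from the end. So the shorter the flight we are guaranteed, the more collisions follow it.

Second, let $\E_{j,i}$ be the event that all trials starting at one of the times $t_{j+1},\dots,t_{j+i}$ fail. Put $\theta=(1-\eta)^{1/q}$. Under $\PP_\mu$ or $\PP_*$, for $j,i\ge0$, $h\ge1$ and $s>0$,
\begin{equation}\label{eq-fail}
\PP(\E_{j,i}\mid\F_j)\ll\theta^i,\qquad
\PP\big(\E_{j,i},\ \tau(Y_{j+h})>s\mid\F_j\big)\ll\theta^is^{-\gamma}.
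\end{equation}
Indeed, at least $\lfloor i/q\rfloor$ trials are involved, and each has $lq\ge j$. Each fails with conditional probability $1-\eta$, which gives the first bound. For the second, ignore the trial that contains $Y_{j+h}$. Then condition successively on the past, using (H2) at index $j+h$ and the failure probability for the other trials.

In both proofs below, $n$ is large, $T=n-s_1$, $T_i=T/(2(i+1)^2)$, and $N$ is defined by $t_N\le T<t_{N+1}$. By (P2), on $\{\varphi>n\}$ all trials starting at one of $t_1,\dots,t_N$ fail.

\begin{proof}[Proof of Lemma~\ref{lem-tail}]
Let $B_j\in\F_j$ be the event that all trials finished by $j$ fail. Suppose $\varphi>n$. By \eqref{eq-back} there are $i,j\ge0$ with $i+j=N$ and $\tau(Y_j)>T_i$. Both $B_j$ and $\E_{j,i}$ hold. By \eqref{eq-fail}, Lemma~\ref{lem-kac} and \eqref{eq-tau},
\[
\PP_*(\varphi>n)\ll\sum_{i\ge0}\theta^i\sum_{j\ge0}\PP_*\big(B_j,\ \tau(Y_j)>T_i\big)
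\ll\sum_{i\ge0}\theta^i\,\nu(\tau>T_i)\ll n^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-one}]
By \eqref{eq-tau}, $\PP_\mu(T<t_1\le n)\ll n^{-\beta}$, which is admissible because $\gamma\le\beta$. So suppose that $\varphi>n$ and $N\ge1$. By \eqref{eq-back} there are $i,j\ge0$ with $i+j=N$ and $\tau(Y_j)>T_i$. We distinguish two cases.

\emph{Case $i\ge1$.} Let $r=\lfloor T-t_{j+1}\rfloor\in[0,T]$. The event $\E_{j,i}$ holds. The flights $Y_{j+1},\dots,Y_{j+i}$ cover $[t_{j+1},T]$, so one of them is longer than $r/i$. For fixed $i$ and $r$, \eqref{eq-palm} shows that the expected number of $j$ with $\tau(Y_j)>T_i$ and $\lfloor T-t_{j+1}\rfloor=r$ is at most $\nu(\tau>T_i)/\bar\tau$. These conditions are $\F_j$-measurable. By \eqref{eq-fail}, the probability of this case is
\[
\ll\sum_{i\ge1}\sum_{0\le r\le T}\nu(\tau>T_i)\;i\,\theta^i\Big(\frac{i}{r+1}\Big)^{\gamma}
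\ll n^{-\beta}\sum_{r\le n}(r+1)^{-\gamma}.
\]
This is $O(n^{-\alpha-\gamma})$ if $\gamma<1$, $O(n^{-\beta}\log n)$ if $\gamma=1$, and $O(n^{-\beta})$ if $\gamma>1$. In each case it is $O(n^{-\alpha-\gamma/\beta})$.

\emph{Case $i=0$.} Now $\tau(Y_N)>T/2$ and $t_N>0$. Put $s=T^{1-\gamma/\beta}$. By \eqref{eq-palm}, the probability that in addition $t_N\le s$ is $O(sn^{-\beta})=O(n^{-\alpha-\gamma/\beta})$.

Otherwise $R<t_N\le2R$ for some $R=2^ks$ with $k\ge0$. Apply \eqref{eq-back} to the flights $Y_0,\dots,Y_{N-1}$, which cover $[0,R]$. We find $i',j'\ge0$ with $i'+j'=N-1$ such that
\[
t_{j'}\le2R,\qquad \tau(Y_{j'})>R':=\frac R{2(i'+1)^2},\qquad \tau(Y_{j'+i'+1})>T/2,
\]
and $\E_{j',i'}$ holds. By \eqref{eq-palm} and \eqref{eq-tau}, the expected number of $j'$ satisfying the first two conditions is
\[
\frac1{\bar\tau}\int_{\{\tau>R'\}}(2R+\tau)\,d\nu\ll(i'+1)^{2\beta}R^{-\alpha}.
\]
By \eqref{eq-fail}, the other two conditions contribute a factor $O(\theta^{i'}n^{-\gamma})$. Summing over $i'$ and $k$ gives $O(s^{-\alpha}n^{-\gamma})=O(n^{-\alpha-\gamma/\beta})$.
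\end{proof}

\section{The degenerate linear Boltzmann equation}\label{sec-boltz}

Let $\mathcal M$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $\Phi_t$ be the geodesic flow on its unit tangent bundle, with generator $\mathcal X$. The measures $dx$ and $dv$ on $\mathcal M$ and on the unit spheres are normalized. We consider mild solutions of
\begin{equation}\label{eq-boltz}
\partial_tf+\mathcal Xf=\sigma(x)\Big(\int k(x,v',v)f(t,x,v')\,dv'-f\Big),\qquad f(0)=f_0 .
\end{equation}
Here $\sigma\ge0$ is a bounded Borel function, bounded below by a positive constant on some nonempty open set. The kernel $k$ lies between two positive constants and has integral $1$ in each velocity variable. Put $\bar f=\iint f_0\,dx\,dv$ and
\[
S(t)=\iint e^{-\int_0^t\sigma\circ\Phi_s\,ds}\,dx\,dv,\qquad
\Gamma(t)=\sup_{\|f_0\|_\infty\le1}\|f(t)-\bar f\|_{L^1}.
\]

\subsection{Statement of the results}

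\begin{thm}\label{thm-mfd}
We have $\Gamma(t)\ge S(t)$ for all $t$. For every $\alpha>0$, $\Gamma(t)=O(t^{-\alpha})$ if and only if $S(t)=O(t^{-\alpha})$.
\end{thm}

\begin{thm}\label{thm-torus}
Let $\mathcal M=\T^d=\R^d/\mathbb Z^d$ and $f_0\in L^\infty$. Put
\[
h_t(x,v)=e^{-\int_0^t\sigma(x-sv)\,ds}\,\big(f_0(x-tv,v)-\bar f\big).
\]
Then, for $t\ge2$ and $1\le p<\infty$,
\[
\Big\|f(t)-\bar f-h_t+\iint h_t\Big\|_{L^1}\ll\|f_0\|_\infty t^{-3/2},\qquad
\|f(t)-\bar f\|_{L^p}\ll\|f_0\|_\infty t^{-1/p}.
\]
Suppose that $\sigma$ vanishes on a neighbourhood $\mathcal N$ of a subtorus of codimension one (or of a translate of one), and that $|f_0-\bar f|$ is bounded below by a positive constant for $x\in\mathcal N$. Then $\liminf_{t\to\infty}t^{1/p}\|f(t)-\bar f\|_{L^p}>0$.
\end{thm}

\subsection{Verifying conditions (H0)--(H2)}

Assume that $S(t)\to0$. Then $\sigma$ has infinite integral along almost every geodesic ray, forwards and backwards. A flight is a triple $y=(x,v,\xi)$ with $\tau(y)=\xi$. Given $(x,v)$, the probability that $\xi>t$ is $\exp(-\int_0^t\sigma\circ\Phi_s(x,v)\,ds)$. At the end of a flight, the new velocity is drawn from $k$.

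Let $\nu$ be the law of a flight for which $(x,v)$ has density proportional to $\sigma(x)$. For almost every $(x,v)$,
\[
\int_0^\infty\sigma\circ\Phi_{-u}\;e^{-\int_0^u\sigma\circ\Phi_{-s}\,ds}\,du=1 .
\]
This identity shows that $\nu$ is invariant, that $\bar\tau=1/\int\sigma\,dx$, and that $\pi(y,u)=\Phi_u(x,v)$ maps $\mu$ to $dx\,dv$. The density of $\pi(Z_t)$ solves \eqref{eq-boltz}, and the two definitions of $S$ agree.

To verify (H1) we let the particle shuttle between two small sets.

\begin{lemma}\label{lem-shuttle}
Let $x_0\in\mathcal M$ and let $r>0$ be small. In polar coordinates at $x_0$, let $U'$ be the set of points with radius in $(r/2,3r/4)$ and direction in a given spherical cap. Put $J=[1.1r,1.4r]$. If $U$ is a sufficiently small ball about $x_0$, then for all $x,x''\in U$ the image of $\vol|_{U'}$ under
\[
x'\mapsto\dist(x,x')+\dist(x',x'')
\]
dominates $c\,\Leb|_J$.
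\end{lemma}

\begin{proof}
As $x,x''\to x_0$, this function converges in $C^1(\overline{U'})$ to twice the radius. For small $U$ its radial derivative therefore lies in $[1,3]$, and the image of each radial segment of $U'$ contains $J$. Integrate over the directions.
\end{proof}

\begin{lemma}\label{lem-H1}
The above process satisfies (H1).
\end{lemma}

\begin{proof}
Choose $x_0$ and $r$ so that $\sigma\ge c$ on $B(x_0,r)$ and $2r$ is less than the injectivity radius. Take $U,U'$ from Lemma~\ref{lem-shuttle}.

Every point is joined to $x_0$ by a geodesic of length at most $\operatorname{diam}\mathcal M$. Put $T_0=\operatorname{diam}\mathcal M+1$. By continuity and compactness, from every point a set of directions of measure at least $c$ spends time at least $c$ in $U$ before $T_0$. As $\sigma$ is bounded and $k\ge c$, the flight $Y_1$ ends in $U$ within time $T_0$ with probability at least $c$.

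From any point of $B(x_0,r)$, the next flight follows the minimizing geodesic to $x'\in B(x_0,r)$ with density at least $c$ in $x'$. By Lemma~\ref{lem-shuttle}, the end point and duration of a round trip $U\to U'\to U$ have a law dominating $c\,\vol|_U\times\Leb|_J$.

The $n$-fold convolution of $1_J$ is bounded below on an interval of length $n|J|/2$. Fix $n$ with $n|J|/2>T_0+1$. After $Y_1$ and $n$ round trips, the position and total time then have a law dominating $c\,\vol|_U\times\Leb|_I$, for an interval $I$ of length $1$ independent of $Y_0$. So (H1) holds with $q=2n+2$, where $\kappa$ is the law of a flight with $(x,v)$ uniform over $U$.
\end{proof}

The next lemma uses the Fourier argument of \cite{BGW}.

\begin{lemma}\label{lem-torus}
On $\T^d$, $\ \sup_x\int e^{-\int_0^t\sigma(x+sv)\,ds}\,dv\ll t^{-1}$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ with $0\le\chi\le\sigma$ and $\hat\chi(0)>0$. Let $\psi$ be the tent function of height $1$ on $[0,1]$. Expanding $\chi$ in a Fourier series, we have for every $x$
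\[
\int_0^t\sigma(x+sv)\,ds\ge\int_0^t\chi(x+sv)\psi(s/t)\,ds\ge t\big(\hat\chi(0)/2-w_t(v)\big),
\]
where $w_t(v)=C\sum_{n\ne0}|\hat\chi(n)|(1+t|n\cdot v|)^{-2}$. Since $\int w_t\,dv\ll t^{-1}$, the set $\{w_t>\hat\chi(0)/4\}$ has measure $O(t^{-1})$. Off this set the integrand in the lemma is at most $e^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mfd}]
If $S(t)\ll t^{-\alpha}$, then Lemma~\ref{lem-H1} and Corollary~\ref{cor-main} with $\gamma=0$ give $\Gamma(t)\ll t^{-\alpha}$.

For the lower bound, let $z_t$ be the stationary jump process on the unit tangent bundle associated with \eqref{eq-boltz}. Partition the bundle into finitely many sets of measure at most $\varepsilon$, and let $f_0$ take independent fair signs on them. Then
\[
\|f(t)\|_{L^1}\ge\iint f(t)\,f_0\circ\Phi_{-t}=\EE\big[f_0(z_0)f_0(\Phi_{-t}z_t)\big].
\]
Averaged over the signs, the right side is the probability that $z_0$ and $\Phi_{-t}z_t$ lie in the same set. This is at least $S(t)$. The average of $|\bar f|$ is at most $\sqrt\varepsilon$. Hence $\Gamma(t)\ge S(t)-\sqrt\varepsilon$ for every $\varepsilon>0$.
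\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
By Lemma~\ref{lem-torus} and the upper bound on $k$, (H0) and (H2) hold with $\alpha=\gamma=1$. The upper bounds follow from Theorem~\ref{thm-main} and Remark~\ref{rmk-proj}, since $d_t\ll t^{-3/2}$.

The error $f(t)-\bar f-h_t+\iint h_t$ is bounded, so its $L^p$ norm is $O(t^{-3/(2p)})$. Under the last assumption, the set of $(x,v)$ with $x-sv\in\mathcal N$ for all $s\in[0,t]$ has measure at least $c/t$. On this set $|h_t|$ is bounded below, while $\iint h_t\to0$. This gives the lower bound.
\end{proof}

\section{The kinetic equation of the periodic Lorentz gas}

\subsection{Known results}

We consider spherical scatterers at the points of a lattice of covolume one in $\R^d$, $d\ge2$, in the Boltzmann--Grad limit. As in \cite{CG}, the macroscopic position $x$ lies in $\T^d$. The measures $dx$ and $dv$ are normalized. The measure $db$ is Lebesgue measure on the unit ball of $v^\perp$, and $\omega$ is the volume of this ball.

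A particle with velocity $v$ and impact vector $b$ hits the unit sphere at $n=b-\sqrt{1-|b|^2}\,v$. It leaves with velocity $v_+=v-2(v\cdot n)n$ and exit vector $w=n-(n\cdot v_+)v_+$. The scattering map $(v,b)\mapsto(v_+,w)$ preserves $dv\,db$. For fixed $v$, the image of $db$ has density proportional to $|v_+-v|^{3-d}$.

Marklof and Str\"ombergsson \cite{MS1} proved that, in the limit, the next free path $\xi$ and the next impact vector $b$ have a conditional probability density $\Psi(\xi,b,w)$ given the past. Put
\[
E(r,b)=\int_r^\infty\!\!\int\Psi(\xi,b,w)\,dw\,d\xi,\qquad S(t)=\int_t^\infty\!\!\int E(r,b)\,db\,dr .
\]
We use the following facts from \cite{MS1,MS2}.
\begin{itemize}
\item[\bf(L1)] $\Psi$ is symmetric in $(b,w)$ and invariant under simultaneous orthogonal transformations of $b$ and $w$. The mean free path is $1/\omega$.
\item[\bf(L2)] $\Psi(\xi,b,w)\ge(1-2^{d-1}\omega\xi)/\zeta(d)$.
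\item[\bf(L3)] $E(r,b)\ll r^{-1}$, uniformly in $b$.
\item[\bf(L4)] $S(t)\sim A_d/t$, where $A_d=\pi^{(d-1)/2}\big/\big(2^d\,d\,\Gamma(\tfrac{d+3}2)\,\zeta(d)\big)$.
\end{itemize}
In (L4), $\Gamma$ is the gamma function. The bound (L3) also follows from \cite{AM}, because $E(r,b)$ is the probability that a random lattice avoids a cylinder of volume $\omega r$.

With $r$ the time to the next collision, the kinetic equation is
\begin{equation}\label{eq-lorentz}
(\partial_t+v\cdot\nabla_x-\partial_r)F(t,x,v,r,b)=\int\Psi(r,b,w)\,F(t,x,v_-,0,b_-)\,dw,
\end{equation}
where $(v_-,b_-)$ is the preimage of $(v,w)$ under the scattering map. Its equilibrium is $E$. An initial particle density $f_0(x,v)$ corresponds to $F_0=f_0E$, and the particle density at time $t$ is $f(t)=\iint F(t)\,dr\,db$.

\subsection{The asymptotics}

\begin{thm}\label{thm-lorentz}
Let $d\ge2$. Let $F_0$ have mass one, with $F_0/E$ bounded. Put
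\[
h_t(x,v,r,b)=(F_0-E)(x-tv,v,r+t,b).
\]
Then
\[
\Big\|F(t)-E-h_t+E\int h_t\Big\|_{L^1}\ll\|F_0/E\|_\infty\,t^{-3/2}.
\]
If $F_0=f_0E$, then
\[
f(t,x,v)=1+S(t)\big(f_0(x-tv,v)-1\big)+O(\|f_0\|_\infty t^{-3/2})\quad\text{in }L^1,
\]
and both $t\|F(t)-E\|_{L^1}$ and $t\|f(t)-1\|_{L^1}$ converge to $A_d\|f_0-1\|_{L^1}$.
\end{thm}

\begin{proof}
A flight is $y=(x,v,\xi,b)$ with $\tau(y)=\xi$. The next flight starts at $x+\xi v$ with velocity $v_+$, and its last two coordinates are drawn from $\Psi(\cdot,\cdot,w)$. By (L1) and the invariance of $dv\,db$, the measure
\[
d\nu=\omega^{-1}\Big(\int\Psi(\xi,b,w)\,dw\Big)\,dx\,dv\,d\xi\,db
\]
is invariant. The map $\pi(y,u)=(x+uv,v,\xi-u,b)$ sends $\mu$ to the measure with density $E$, and the density of $\pi(Z_t)$ solves \eqref{eq-lorentz}. By (L4), (H0) holds with $\alpha=1$. By (L1), $K(y,\{\tau>t\})=E(t,w)$, so (L3) gives (H2) with $\gamma=1$.

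We check (H1). By (L2) there is $\xi_0\in(0,1/2)$ with $\Psi\ge c$ for $\xi<\xi_0$. Also $|v_+-v|^{3-d}\ge c|v_+-v|$. Hence, whatever $Y_0$ is, the variables $\xi_1,v_2,\xi_2,\dots,v_n,\xi_n$ have joint density at least
\begin{equation}\label{eq-dens}
c^n\prod_{j=2}^n|v_j-v_{j-1}|\qquad\text{on }\{\xi_1,\dots,\xi_n<\xi_0\}.
\end{equation}
Take $U,U'$ from Lemma~\ref{lem-shuttle} with $2r<\xi_0$. Choose the cap and $U$ so small that all directions from $U$ to $U'$ are within $1/2$ of a fixed unit vector $e$.

Fix $n$ large. The sequences in \eqref{eq-dens} whose last flight goes from $U'$ to $U$ have Lebesgue measure at least $c$, uniformly in $Y_0$. Those with $|v_j-v_{j-1}|<\varepsilon$ for some $j$ have measure $O(\varepsilon)$. So with probability at least $c$, the flight $Y_n$ goes from $U'$ to $U$ and the elapsed time is at most $n\xi_0$.

While the particle shuttles between $U$ and $U'$, consecutive velocities differ by at least $1$. The argument of Lemma~\ref{lem-H1} therefore applies with $T_0=n\xi_0$. It gives (H1), with $\kappa$ the uniform measure on $\{x\in U,\ |v-e|<1/2,\ \xi<\xi_0,\ |b|<1\}$.

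The first statement now follows from Theorem~\ref{thm-main}. If $F_0=f_0E$, then $h_t=(f_0(x-tv,v)-1)E(r+t,b)$. Thus $\int h_t=0$ and $\|h_t\|_{L^1}=S(t)\|f_0-1\|_{L^1}$. Integrating over $(r,b)$ and using (L4) gives the remaining statements.
\end{proof}

\section{Free molecular flow}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^2$ boundary and inward unit normal $n(x)$. Let the wall temperature $\Theta$ be a Borel function on $\partial\Omega$ lying between two positive constants. Let $W_x(v)$ be the multiple of $e^{-|v|^2/2\Theta(x)}$ with $\int_{v\cdot n>0}W_x(v)\,v\cdot n\,dv=1$.

Fix $\lambda\in(0,1]$. We consider $\partial_tf+v\cdot\nabla_xf=0$ in $\Omega\times\R^d$ with Maxwell's boundary condition: for $x\in\partial\Omega$ and $v\cdot n>0$,
\[
f(t,x,v)=(1-\lambda)f\big(t,x,v-2(v\cdot n)n\big)+\lambda W_x(v)\int_{v'\cdot n<0}f(t,x,v')\,|v'\cdot n|\,dv' .
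\]

\begin{thm}\label{thm-knudsen}
There is a stationary solution $f_\infty$ of mass one with the following property. Let $f_0$ have mass one, with $f_0/f_\infty$ bounded. Let $h_t$ be the solution with initial value $f_0-f_\infty$ when the last term of the boundary condition is dropped. Then
\[
\Big\|f(t)-f_\infty-h_t+f_\infty\iint h_t\Big\|_{L^1}\ll\|f_0/f_\infty\|_\infty\,t^{-d-1},
\]
and $\|f(t)-f_\infty\|_{L^1}\ll\|f_0/f_\infty\|_\infty\,t^{-d}$.

Suppose further that $\lambda=1$, that $\Theta$ is constant, and that $(f_0-f_\infty)(x,v)\to a(x)$ as $v\to0$ for almost every $x$. Let $V(x)$ be the volume of the part of $\Omega$ visible from $x$. Then
\[
\lim_{t\to\infty}t^d\,\|f(t)-f_\infty\|_{L^1}=\int_\Omega|a|\,V\,dx+\Big|\int_\Omega a\,V\,dx\Big| .
\]
\end{thm}

\begin{proof}
A flight runs from one diffuse reflection to the next. It is a triple $(x,v,N)$, where $x\in\partial\Omega$ and $N\ge1$ is the number of chords of the billiard orbit that are traversed. Given $x$, the velocity has density $W_x(v)\,v\cdot n$, and independently $N=j$ with probability $\lambda(1-\lambda)^{j-1}$. The direction follows the cosine law and is independent of the speed.

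The billiard map preserves the product of surface measure and the cosine law. Hence taking $x$ uniform on $\partial\Omega$ defines an invariant measure $\nu$. Let $\pi$ give the current position and velocity, and let $f_\infty$ be the density of $\pi_*\mu$. Since $N$ is geometric, the density of $\pi(Z_t)$ solves the equation. For constant $\Theta$, $f_\infty$ is the uniform Maxwellian.

Put $D=\operatorname{diam}\Omega$. Then $\tau\le ND/|v|$, and the probability that $|v|<s$ is $O(s^{d+1})$, uniformly in $x$. So $K(y,\{\tau>t\})\ll t^{-d-1}$. This gives (H0) and (H2) with $\alpha=d$ and $\gamma=d+1$.

We check (H1). The random walk on $\partial\Omega$ that moves along a chord chosen by the cosine law converges to equilibrium in total variation, uniformly in the starting point \cite{CPSV}. By \cite[Theorem 16.0.2]{MT}, there are $n_0$ and a probability measure $\kappa_0$ such that its $n_0$-step law dominates $c\kappa_0$ from every point.

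Require $N=1$ and $|v|\ge1$ for the first $n_0$ flights. Their end point then has a law dominating $c\kappa_0$, and they last at most $n_0D$. Choose $\varepsilon>0$ so that a chord started from $\kappa_0$ has length at least $\varepsilon$ with positive probability. Let $\kappa_1$ be the law of its end point given this event.

Given such a chord, the time taken to traverse it has density at least $c$ on $[1,n_0D+2]$. So after $n_0+1$ flights, the position and total time have a law dominating $c\,\kappa_1\times\Leb|_I$, with $I=[n_0D+1,n_0D+2]$. This is (H1) with $q=n_0+2$. As $d\ge2$, we have $d_t\ll t^{-d-1}$, and Theorem~\ref{thm-main} gives the first two statements.

In the last case, the substitution $x'=x+tv$ gives
\[
t^d\|h_t\|_{L^1}=\iint_{[x,x']\subset\Omega}\Big|(f_0-f_\infty)\Big(x,\frac{x'-x}t\Big)\Big|\,dx'\,dx\longrightarrow\int_\Omega|a|\,V\,dx
\]
by dominated convergence. In the same way $t^d\iint h_t\to\int aV\,dx$. Finally, $h_t$ is supported in $\{|v|\le D/t\}$, which has $f_\infty$-mass $O(t^{-d})$. Hence
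\[
\Big\|h_t-f_\infty\iint h_t\Big\|_{L^1}=\|h_t\|_{L^1}+\Big|\iint h_t\Big|+O(t^{-2d}).\qedhere
\]
\end{proof}

\appendix
\section{Occupation measures of the collision chain}

In this appendix we prove \eqref{eq-palm} and the lemma used in the proof of Lemma~\ref{lem-tail}. The latter replaces the comparison of general and first returns in the appendix of \cite{BT}.

\begin{proof}[Proof of \eqref{eq-palm}]
The measure $\Lambda=\Leb\times\nu$ on $\R\times Y$ is invariant under the kernel $P$ that sends $(s,y)$ to $(s+\tau(y),y')$, with $y'$ drawn from $K(y,\cdot)$. Let $\Lambda^+$ be its restriction to $\{s+\tau(y)>0\}$, and $\Lambda_0$ its restriction to $\{s\le0<s+\tau(y)\}$. Then $\Lambda^+P$ is the restriction of $\Lambda$ to $\{s>0\}$, so $\Lambda^+=\Lambda_0+\Lambda^+P$. Iterating,
\[
\Lambda^+=\sum_{j<J}\Lambda_0P^j+\Lambda^+P^J .
\]
The last measure gives $\{s\le T\}$ the mass $\EE_\nu\big(T-\tau(Y_1)-\dots-\tau(Y_{J-1})\big)^+$. This tends to $0$ as $J\to\infty$, because $\sum_j\tau(Y_j)=\infty$ almost surely by recurrence of the stationary chain.

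Since $\bar\tau^{-1}\Lambda_0P^j$ is the law of $(t_j,Y_j)$ under $\PP_\mu$, this proves \eqref{eq-palm}. Taking $G(s,y)=1_A(y,t-s)$ for $A\subset X$ shows that $Z_t$ has law $\mu$.
\end{proof}

\begin{lemma}\label{lem-kac}
Let $B_j$ be the event that all trials finished by $j$ fail. Then
\[
\sum_{j\ge0}\PP_*(B_j,\ Y_j\in\cdot\,)\le\frac q\eta\,\nu .
\]
\end{lemma}

\begin{proof}
Put $Q(y,\cdot)=K^q(y,\cdot)-\eta\kappa$, which is nonnegative for $\nu$-a.e.\ $y$. For $j=lq+i$ with $0\le i<q$, the $j$-th term of the sum is $\kappa Q^lK^i$. Iterating $\nu=\eta\kappa+\nu Q$ gives $\eta\sum_l\kappa Q^l\le\nu$. Apply $K^i$, which preserves $\nu$, and sum over $i$.
\end{proof}

\end{document}
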